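\documentclass[12pt, a4paper]{article}
\usepackage[centertags]{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bH}{\mathbb H}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\dirac}{\mathcal D}

\begin{document}

\title{Instantons on spinor bundles and the structure equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of Haydys' theorem that the $Spin(7)$-instantons on the spinor bundle of a four-manifold are the solutions of a Taubes--Pidstrygach system whose target is the space of connections on $\mathbb R^4$. The system is read off from the structure equation of a single connection form on a product manifold. Neither representation theory nor the decomposition of the exterior derivative on a fibre bundle is needed.
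\end{abstract}

\section{Introduction}

In the programme of Donaldson and Thomas~\cite{DT}, anti-self-duality in dimension eight is defined by a Cayley 4-form $\Om$. A connection $A$ is called anti-self-dual (asd), or a $Spin(7)$-instanton, if $\star(\Om\wedge F_A)=-F_A$. A construction of Bryant and Salamon~\cite{BS} provides such a form, in general not closed, on the total space $\mathbb W^+$ of the positive spinor bundle of any Riemannian spin four-manifold $X$.

A connection over $\mathbb W^+$ consists of a family $a$ of connections on the fibres and a horizontal part $b$. Haydys discovered that the instanton equation for $(a,b)$ is a generalized Seiberg--Witten system on $X$ of the kind introduced by Taubes~\cite{Taubes} and Pidstrygach~\cite{Pid}, with $a$ as the spinor and $b$ as the gauge field. This is the main result of~\cite{H} (Theorem~4.8 there), and it is Theorem~\ref{Thm_Main} below.

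The original proof rests on two pieces of machinery. The first is the Bismut--Lott decomposition~\cite{BL} of the exterior derivative on a fibre bundle, from which the components of $F_A$ are obtained~\cite[Thm.\,3.1, Prop.\,3.2]{H}. The second is representation theory. The seven-dimensional summand of $\Lambda^2\mathbb R^8$ is decomposed under $Sp(1)^3/\pm1\subset Spin(7)$ by means of an explicit basis, one of the resulting projections is recognized as Clifford multiplication by the uniqueness of an equivariant map, and the generalized Dirac operator is then rewritten in terms of Clifford multiplication~\cite[Sect.\,3.2, Ex.\,4.7]{H}.

We keep the splitting of 2-forms by bidegree and dispense with both pieces of machinery. In place of the first, we pull $A$ back to a product manifold and write out $dA+\frac12[A\wedge A]$ on the kernel of the Levi-Civita form. There covariant derivatives are ordinary derivatives, and the terms that appear are the \emph{definitions} of the terms of the Taubes--Pidstrygach system. In place of the second, we use that the complex structures of the target are the maps $\alpha\mapsto *(\om_r\wedge\alpha)$, where the $\om_r$ are the K\"ahler forms of $\mathbb R^4$. Because of this, $1+\star(\Om\wedge\cdot)$ acts on mixed 2-forms by the very formula which defines the generalized Dirac operator, and Clifford multiplication never enters.

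The ingredients have precedents. For a fixed invariant connection $a$ and $b=0$, the connection form~\eqref{Eq_A} and its curvature belong to equivariant Chern--Weil theory~\cite{BV}; the device of computing on the product is borrowed from that subject, see Bott and Tu~\cite{BT} and compare~\cite[Lemma~A.1.4]{Mundet}. The dictionary between $A$ and $(a,b)$ is studied for general fibrations in~\cite{HMV}. Lemma~\ref{Lem_Flat} is a known fact: it is equivalent to the linear algebra of~\cite{H}, and Walpuski~\cite[Sect.\,2.1]{W} states the corresponding splitting in terms of complex structures, leaving the computation to the reader. The later accounts~\cite{HDirac,HG2} write down the coupled system, or its $G_2$ analogue, over a flat base. Donaldson and Segal~\cite[Sect.\,6]{DS} give a direct argument for a different statement, which concerns the limit of collapsed fibres, where the horizontal curvature has dropped out of the equations.

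Section~\ref{Sect_Flat} contains the linear algebra. Section~\ref{Sect_Prelim} and Subsection~\ref{Subsect_TP} define the objects occurring in the theorem, which is stated and proved in Subsection~\ref{Subsect_Main}.

\section{The flat model}\label{Sect_Flat}

Let $J_1,J_2,J_3$ be the left multiplications by $i,j,k$ on $\bH=\mathbb R^4$. The index $r$ always runs over $1,2,3$. The forms $\om_r=\langle J_r\cdot,\cdot\rangle$, that is $\om_1=dx_0\wedge dx_1+dx_2\wedge dx_3$ and so on cyclically, are an orthogonal basis of the self-dual 2-forms, and $|\om_r|^2=2$. The metric carries $J_r$ to the operator $I_r\alpha=-\alpha\circ J_r$ on 1-forms. For a 1-form $\alpha$ and a 2-form $F$ on $\bH$ we have
\begin{equation}\label{Eq_Dim4}
 *(\om_r\wedge\alpha)=I_r\alpha,\qquad F+*F=2F^+=\sum\langle F,\om_r\rangle\,\om_r.
\end{equation}
To check the first identity, note that both sides equal $dx_r$ if $\alpha=dx_0$. This suffices, since right multiplications by unit quaternions preserve $*$, $\om_r$, $I_r$ and are transitive on unit covectors.

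Let $\mathbb R^8=\cH\oplus\cV$ be the sum of two copies of $\bH$. We keep the notation $\om_r$ on $\cH$ and write $\sigma_r$ for the same forms on $\cV$. If $\theta$ and $\eta$ are the two projections, then $\theta\wedge\bar\theta=-2(\om_1i+\om_2j+\om_3k)$, and likewise for $\eta$. So the Cayley form is
\begin{equation}\label{Eq_Cayley}
\begin{aligned}
 \Om&=-\tfrac1{24}\,\mathrm{Re}\bigl((\theta\wedge\bar\theta)^2-6\,\theta\wedge\bar\theta\wedge\eta\wedge\bar\eta+(\eta\wedge\bar\eta)^2\bigr)\\
 &=\vol_\cH+\vol_\cV-\sum\om_r\wedge\sigma_r.
\end{aligned}
\end{equation}
Let $\star$ be the Hodge operator for the orientation $\vol_\cH\wedge\vol_\cV$. A 2-form $F$ is \emph{asd} if $F+\star(\Om\wedge F)=0$.\footnote{This is the orientation used in~\cite{W}. In~\cite{H} the Hodge operator has the opposite sign. The 21-dimensional space of asd forms is the same.} We identify the component $F^{1,1}\in\cH^*\otimes\cV^*$ with the linear map $\cH\to\cV^*$, $v\mapsto F(v,\cdot)|_\cV$.

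\begin{lem}\label{Lem_Flat}
For any 2-form $F$ on $\cH\oplus\cV$,
\[
 F+\star(\Om\wedge F)=\Bigl(F^{1,1}-\sum I_rF^{1,1}J_r\Bigr)+\sum\langle F,\om_r-\sigma_r\rangle\,(\om_r-\sigma_r).
\]
\end{lem}

\begin{proof}
For a $p$-form $\alpha$ on $\cH$ and a $q$-form $\beta$ on $\cV$ we have $\star(\alpha\wedge\beta)=(-1)^{pq}\,{*\alpha}\wedge{*\beta}$. If $F=\alpha\wedge\beta$ with $p=q=1$, then by~\eqref{Eq_Dim4}
\[
 \star(\Om\wedge F)=-\sum\star\bigl((\om_r\wedge\alpha)\wedge(\sigma_r\wedge\beta)\bigr)=\sum I_r\alpha\wedge I_r\beta=-\sum I_rFJ_r.
\]
If $F\in\Lambda^2\cH^*$, then $\Om\wedge F=F\wedge\vol_\cV-\sum\langle F,\om_r\rangle\,\vol_\cH\wedge\sigma_r$, and so
\[
 F+\star(\Om\wedge F)=F+*F-\sum\langle F,\om_r\rangle\,\sigma_r=\sum\langle F,\om_r\rangle\,(\om_r-\sigma_r).
\]
The case $F\in\Lambda^2\cV^*$ follows by interchanging $\cH$ and $\cV$, which preserves $\Om$ and $\star$.
\end{proof}

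\section{Preliminaries}\label{Sect_Prelim}

\subsection{The Cayley form of a spinor bundle}

Let $X$ be an oriented Riemannian four-manifold with a spin structure, and let $Q\to X$ be the principal $Sp(1)$-bundle of positive spinors (denoted $Q_+$ in~\cite{H}). Thus $\mathbb W^+$ is the quotient of $Q\times\bH$ by the action $(f,y)\cdot q=(fq,\bar qy)$. Let $\varphi=\varphi_1i+\varphi_2j+\varphi_3k$ be the Levi-Civita connection form on $Q$, and put $\cH_f=\ker\varphi_f$ for $f\in Q$. The curvature $\Phi$ has the components $\Phi_r=d\varphi_r|_{\cH_f}$.

If $f$ lies over $x\in X$, a spin frame over $f$ identifies $\cH_f\cong T_xX$ with $\bH$. Another spin frame over $f$ changes this identification by a right multiplication, so $J_r$ and $\om_r$ are well defined on $\cH_f$. The quotient map induces isomorphisms
\begin{equation}\label{Eq_Tangent}
 \cH_f\oplus\bH\cong T_{[f,y]}\mathbb W^+,
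\end{equation}
and the metric and the Cayley form of $\mathbb W^+$ are those which correspond under~\eqref{Eq_Tangent} to the flat model. This is the structure of~\cite{BS} in the form used in~\cite[Sect.\,3.3]{H}: there $\Om$ is given by the first line of~\eqref{Eq_Cayley}, where $\theta$ is the tautological form and $\eta$ equals $dy$ modulo $\varphi$.

\subsection{Connections over a spinor bundle}

Let $G$ be a Lie group with an invariant scalar product $(\cdot,\cdot)$ on its Lie algebra $\mathfrak g$. Let $P\to\bH$ be a principal $G$-bundle framed at infinity. Suppose that the left multiplication by $Sp(1)$ is lifted to an action by automorphisms of $P$ compatible with the framing. For a left action we write $K_\xi(p)=\frac{d}{dt}\big|_{t=0}\exp(t\xi)\,p$, and we let $K_1,K_2,K_3$ be the vector fields on $P$ so obtained from $i,j,k$.

As in~\cite[Sect.\,4.2]{H}, let $\mathcal A^0(P)$ be the space of framed connections and $\mathcal G$ the group of gauge transformations based at infinity. Its Lie algebra $\mathcal L\subset\Om^0(\bH;ad\,P)$ consists of $G$-equivariant functions $P\to\mathfrak g$. The precise decay conditions will play no role. The bundles associated with $Q$ with fibres $P$, $\mathcal A^0(P)$, $\mathcal L$ are denoted by $\mathbb P$, $\mathbb A$, $\mathbb L$. The first of them is a principal $G$-bundle over $\mathbb W^+$.

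A section $a\in\Gamma(\mathbb A)$ is an equivariant family of connection forms on $P$ parametrized by $Q$. An element $b\in\Om^1(X;\mathbb L)$ is a horizontal equivariant $\mathcal L$-valued 1-form on $Q$. Hence both are ordinary $\mathfrak g$-valued 1-forms on the finite-dimensional manifold $Q\times P$. The form $a$ vanishes on $TQ$, and $b$ vanishes on $TP$ and along the fibres of $Q$.

By definition, $A=\hat a+\hat b$ is the connection on $\mathbb P$ which corresponds to $a+b$ under the isomorphisms $\cH_f\oplus T_pP\cong T_{[f,p]}\mathbb P$. Its pull-back to $Q\times P$ is
\begin{equation}\label{Eq_A}
 A=a+b+\sum a(K_r)\,\varphi_r.
\end{equation}
Indeed, the two sides agree on $\cH_f\oplus T_pP$, and both vanish on the velocity vectors of the orbits $t\mapsto(f\exp(t\xi),\,\exp(-t\xi)\,p)$, which span a complement. Finally, the contraction of $a$ with the curvature is
\[
 \imath_\Phi a=\sum a(K_r)\,\Phi_r.
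\]
It is a 2-form on $X$ with values in the bundle with fibre $\Om^0(\bH;ad\,P)$.

\section{Instantons as Taubes--Pidstrygach monopoles}

\subsection{The Taubes--Pidstrygach data}\label{Subsect_TP}

We spell out the definitions of~\cite[Sect.\,4.1]{H} for the target $\mathcal A^0(P)$.

\paragraph{Target and moment map.} The $L^2$-metric and the operators $I_r$, applied pointwise to $ad\,P$-valued 1-forms, make $\mathcal A^0(P)$ a flat hyperK\"ahler space. The group $\mathcal G\rtimes Sp(1)$ acts on it by push-forward; $\mathcal G$ preserves the $I_r$ and $Sp(1)$ rotates them. An element $\xi\in\mathcal L$ generates the vector field $K_\xi(a)=-d_a\xi=-d\xi-[a,\xi]$. By~\eqref{Eq_Dim4} and Stokes' theorem,
\[
 (I_r\alpha,K_\xi)_{L^2}=-\int_\bH\sigma_r\wedge(\alpha\wedge d_a\xi)=-\int_\bH\sigma_r\wedge(d_a\alpha,\xi).
\]
Since $d_a\alpha$ is the variation of $F_a$ in the direction $\alpha$, this gives the familiar moment map $\mu_r(a)=-\langle F_a,\sigma_r\rangle$. For $a\in\Gamma(\mathbb A)$ it is regarded as the self-dual 2-form $\nu\circ a=\frac12\sum\mu_r(a)\,\om_r$ on $X$, so that
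\begin{equation}\label{Eq_Nu}
 \langle\nu\circ a,\om_r\rangle=-\langle F_a,\sigma_r\rangle.
\end{equation}

\paragraph{Gauge field.} A form $b\in\Om^1(X;\mathbb L)$ determines the $\mathcal G\rtimes Sp(1)$-connection $B=\varphi+b$. Write $d=d_Q+d_P$ on $Q\times P$. The $\mathcal L$-component of the curvature of $B$ and the covariant derivative of $a$ are
\begin{equation}\label{Eq_Defs}
 F_b=\bigl(d_Qb+\tfrac12[b\wedge b]\bigr)\big|_{\cH_f},\qquad
 \nabla^B_va=\partial_va-d_a\bigl(b(v)\bigr),\quad v\in\cH_f,
\end{equation}
where $\partial_va$ is the derivative of the family $a$ in the direction $v$.

\paragraph{Dirac operator.} The generalized Dirac operator assigns to $a$ the quaternion-linear component of the map $\nabla^Ba\colon\cH_f\to\Om^1(\bH;ad\,P)$, namely
\begin{equation}\label{Eq_Dirac}
 \dirac_ba=\tfrac14\Bigl(\nabla^Ba-\sum I_r(\nabla^Ba)J_r\Bigr).
\end{equation}

\begin{rem}
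Two sign conventions are left implicit in~\cite{H}, and we have fixed them so that the theorem holds as printed there. First, the moment map is written in~\cite{H} as $F_a^+$. In~\eqref{Eq_Nu} this form is transferred from the fibre to $X$ by $\sigma_r\mapsto-\om_r$, as the flat equations of~\cite[Sect.\,2]{H} require. Second, generating $K_\xi$ by $\exp(-t\xi)$ would reverse the sign of $\imath_\Phi a$; that is the sign with which this term appears in~\cite[Prop.\,3.2]{H}.
\end{rem}

\subsection{The equivalence of the two systems}\label{Subsect_Main}

\begin{thm}[Haydys~\cite{H}]\label{Thm_Main}
Let $(a,b)\in\Gamma(\mathbb A)\times\Om^1(X;\mathbb L)$. Then $A=\hat a+\hat b$ is a $Spin(7)$-instanton on $\mathbb P\to\mathbb W^+$ if and only if
\begin{equation}\label{Eq_TP}
 \dirac_ba=0,\qquad F_b^++\nu\circ a=-(\imath_\Phi a)^+.
\end{equation}
\end{thm}

\begin{proof}
Substitute~\eqref{Eq_A} into the structure equation $F_A=dA+\frac12[A\wedge A]$ and restrict the result to $\cH_f\oplus T_pP$. Since $\varphi$ vanishes on this space, the last term of~\eqref{Eq_A} contributes only $\sum a(K_r)\,d\varphi_r=\imath_\Phi a$. Thus
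\[
 F_A=\imath_\Phi a+\bigl(d_Qb+\tfrac12[b\wedge b]\bigr)+\bigl(d_Qa+d_Pb+[a\wedge b]\bigr)+\bigl(d_Pa+\tfrac12[a\wedge a]\bigr).
\]
The first bracket is $F_b$ and the last one is $F_a$. The middle one is of mixed type, and its value on $v\in\cH_f$, $w\in T_pP$ is
\[
 (\partial_va)(w)-\partial_w\bigl(b(v)\bigr)-[a(w),b(v)]=(\nabla^B_va)(w)
\]
by~\eqref{Eq_Defs}. Hence, as a $\mathfrak g$-valued 2-form on the tangent space~\eqref{Eq_Tangent},
\[
 F_A=(F_b+\imath_\Phi a)+\nabla^Ba+F_a,
\]
with summands of bidegrees $(2,0)$, $(1,1)$ and $(0,2)$. Lemma~\ref{Lem_Flat}, together with~\eqref{Eq_Nu} and~\eqref{Eq_Dirac}, now gives
\begin{equation}\label{Eq_Identity}
 F_A+\star(\Om\wedge F_A)=4\,\dirac_ba+\sum\bigl\langle F_b+\imath_\Phi a+\nu\circ a,\ \om_r\bigr\rangle\,(\om_r-\sigma_r).
\end{equation}
The first term on the right has bidegree $(1,1)$, while the forms $\om_r-\sigma_r$ are linearly independent and have no component of that bidegree. So the left hand side vanishes everywhere if and only if~\eqref{Eq_TP} holds.
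\end{proof}

\section{Concluding remarks}

Identity~\eqref{Eq_Identity} is pointwise. Its proof uses no compactness of $X$, and $\varphi$ may be any connection on $Q$. The decay conditions serve only to interpret $\mu$ as a moment map. If they are dropped, the theorem applies to every connection on $\mathbb P$: the forms $a$ and $b$ are recovered by restricting its pull-back to $TP$ and to $\cH_f$.

For the same reason the metric of the fibres may be multiplied by an arbitrary positive function $\e$ on $\mathbb W^+$. In Lemma~\ref{Lem_Flat} this leaves $I_r$ and $J_r$ unchanged, replaces $\sigma_r$ by $\e\sigma_r$, and multiplies the scalar product of vertical 2-forms by $\e^{-2}$. The instanton equation of the rescaled structure is therefore
\[
 \dirac_ba=0,\qquad \e\,(F_b+\imath_\Phi a)^++\nu\circ a=0.
\]
For constant $\e$ this is the family of~\cite[Sect.\,4.2]{H}, whose formal limit $\e\to0$ is related there, by a separate argument, to generalized harmonic spinors.

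\end{document}
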